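\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\hH}{\widehat{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\Ft}{\widetilde F}
\newcommand{\Fh}{\widehat F}
\newcommand{\cht}{\widetilde\chi}
\newcommand{\tht}{\widetilde\theta}
\newcommand{\og}{\mathfrak g}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\begin{center}
{\Large\bf ADM reduction of IIB to all orders in derivatives\\[4pt]
and an open string Einstein-Hilbert term}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The DBI action is known to solve the radial Hamilton-Jacobi equation of IIB supergravity on $S^5$ when the fields are constant on the hypersurface. We remove this restriction. For spherical, flat and hyperbolic internal spaces we construct, to all orders in the derivative expansion, a real 4D action that satisfies every constraint of the 5D theory once the worldvolume gauge field obeys its own field equation. Each order is exact in the field strength and polynomial in the Seiberg-Witten parameter. On $S^5$ the two-derivative term is fixed by regularity in the throat, and we obtain it in closed form. Apart from a vacuum term, it is the Einstein-Hilbert action of an open string metric coupled to the open string axion and dilaton.
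\end{abstract}

\section{Introduction}

A derivation of AdS/CFT should explain how a worldvolume gauge theory arises on the gravity side. A concrete mechanism was found by Sato and Tsuchiya \cite{ST1,ST2}. They reduced IIB supergravity on $S^5$, took the radial coordinate as ``time'', and showed that the DBI and WZ actions, together with a vacuum term, solve the Hamilton-Jacobi (HJ) equation. All fields were taken to be constant on the hypersurface, and the field strength $F_{\mu\nu}$ entered as an integration constant.

Hatefi, Nurmagambetov and Park \cite{HNP} proposed to regard this procedure as a Kaluza-Klein scheme, called ADM reduction, in which $F_{\mu\nu}$ becomes a dynamical field. They observed that two of the Gauss laws should give its Bianchi identity and field equation. They also considered a hyperbolic internal space, for which the 5D potential is positive. Two problems remained. First, a dynamical $F_{\mu\nu}$ requires non-constant fields, and these were treated only in the first order of an expansion about the vacuum term. Second, the solutions found there are not real for negative internal curvature, so the ADM reduction could be carried out only on $S^5$.

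Parts of the first problem have been studied elsewhere. Shiromizu, Koyama, Onda and Torii \cite{SKOT} expanded the HJ equation to low order in both the gradients and the two-form, with the three-form fluxes and the internal curvature set to zero. More recently, the non-linear Born-Infeld equations were obtained from long wavelength perturbations of extremal branes \cite{Niarchos,GHMO}. Grignani, Harmark, Marini and Orselli \cite{GHMO} went to second order in derivatives for a flat brane in an asymptotically flat background. They found no correction at that order to the field equation or to the asymptotic stress tensor.

In this work we solve both problems within the derivative expansion. The metric, the three scalars, the form fields and $\cF=B+dA$ are arbitrary functions on the hypersurface, and $\cF$ is not assumed to be small. The results are as follows.
\begin{enumerate}
\item The constraints reduce to one equation for the action, together with the field equation of $A$ that follows from the same action. The latter is preserved by the radial evolution.
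\item The reduced equation has a real DBI form solution for each sign of the internal curvature. This solution extends to all orders in derivatives. Each order is given by one integration and is a polynomial in the Seiberg-Witten parameter $\theta^{\mu\nu}$.
\item On $S^5$ there is exactly one two-derivative term that is regular in the throat. After a redefinition of $A$ the action takes the form
\begin{align}
S={}&S_{\rm vac}-\gamma\int d^4x\,e^{-\phi}\sqrt{-\det(g+\cF)}
+\gamma\int\Big(D+C\wedge\cF+\tfrac12\chi\,\cF\wedge\cF\Big)\nonumber\\
&+\frac{\gamma}{12}\int d^4x\sqrt{-\og}\,\Big[R(\og)-\tfrac12|d\Phi|_\og^2-\tfrac12e^{2\Phi}|d\cht|_\og^2\Big]+O(\pa^4).
\label{main}
\end{align}
\end{enumerate}
Here $\gamma$ is the five-form flux and $S_{\rm vac}$ is an explicit functional that contains neither $A$ nor $\gamma$. With $e^\sigma$ the radius of the sphere, the fields in the last line are
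\begin{equation}
\og=e^{2\sigma-\Phi}(g-\cF g^{-1}\cF),\quad
e^{\Phi}=e^\phi\sqrt{\det(1+g^{-1}\cF)},\quad
\cht=\chi+\frac{e^{-\phi}\Pf\cF}{\sqrt{-\det(g+\cF)}}.
\label{openintro}
\end{equation}
The all-order statements concern formal series in the number of derivatives. We make no claim of convergence.

Several known ideas are used. The line integral solution of a gravitational HJ equation, with integrability supplied by the constraint algebra, is due to Parry, Salopek and Stewart \cite{PSS}; for the radial HJ equation see \cite{dBVV}. The origin of the abelian brane field in the bulk two-forms was discussed in \cite{Adawi,MMS}. Our elimination of $C$ is a Hamiltonian version of the relation between Chern-Simons coupled forms and massive forms in odd dimensions \cite{TPvN}. The open string variables are those of \cite{SW}. Their simple behavior on constant bound states is known \cite{Berman}, and the NS-NS action was written in terms of them in \cite{AHLLP,AB}.

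The paper is organized as follows. In sec 2 we recall the 5D theory and its constraints. In sec 3 we carry out the ADM reduction to all orders. In sec 4 we derive \eqref{main}, prove uniqueness and discuss some implications. We conclude with the questions that remain. Conventions and two computations are given in the appendices.

\section{Spherical/hyperbolic reduction to 5D and its constraints}

Let ${\cal M}_5$ be an Einstein space of scalar curvature $20k$, with $k=1,0,-1$. The main examples are $S^5$, $T^5$ and the hyperbolic space $H^5$ or its quotients. With the string frame ansatz $ds_{10}^2=ds_5^2+e^{2\sigma}ds^2({\cal M}_5)$, IIB supergravity has the consistent truncation \cite{ST1,HNP}
\begin{align}
I_5=\int d^5x\sqrt{-h}\,\Big\{&e^{-2\psi}\Big[R^{(5)}+4|d\psi|^2-5|d\sigma|^2-\tfrac12|H|^2+20k\,e^{-2\sigma}\Big]\nonumber\\
&-\tfrac12e^{5\sigma}\big(|d\chi|^2+|\Ft_3|^2+|\Ft_5|^2\big)\Big\},
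\label{I5}
\end{align}
where $2\kappa_5^2=1$ and
\begin{equation}
\psi=\phi-\tfrac52\sigma,\qquad H=dB,\qquad \Ft_3=dC+\chi H,\qquad \Ft_5=dD+C\wedge H .
\end{equation}
The 5D ``string'' frame action of \cite{HNP} is obtained by setting $\rho=4\sigma-\phi$ and reversing the sign of $B$.

Let $g_{\mu\nu}$ be the Lorentzian metric on a surface of constant $r$. We trade the dilaton for the density
\begin{equation}
\Omega=\sqrt{-g}\,e^{-2\psi},
\end{equation}
and normalize the momenta by
\begin{equation}
\delta S=\int d^4x\,\big(p^{\mu\nu}\delta g_{\mu\nu}+p_\Omega\delta\Omega+p_\sigma\delta\sigma\big)
+\int\big(p_\chi\delta\chi+p_B\wedge\delta B+p_C\wedge\delta C+p_D\,\delta D\big).
\end{equation}
Thus $p_\chi,p_B,p_C,p_D$ are forms of degrees $4,2,2,0$. The Hamiltonian constraint is $\cH\equiv\cH_g+\cH_m=0$, with\footnote{This is eq.~(3.6) of \cite{ST1} multiplied by $\sqrt{-g}$. The breathing mode there is $\rho=4\sigma$, and the momenta are related by $\sqrt{-g}\,\pi^{\mu\nu}=p^{\mu\nu}+\frac12g^{\mu\nu}\Omega p_\Omega$, $\sqrt{-g}\,\pi_\phi=-2\Omega p_\Omega$ and $4\sqrt{-g}\,\pi_\rho=5\Omega p_\Omega+p_\sigma$.}
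\begin{align}
\cH_g={}&\frac1\Omega\Big[\tfrac14(\Omega p_\Omega)^2-p^{\mu\nu}p_{\mu\nu}-\tfrac1{20}p_\sigma^2\Big]\nonumber\\
&-\Omega\Big[R+4\nabla^2\psi-4|d\psi|^2-5|d\sigma|^2+20k\,e^{-2\sigma}\Big],\label{Hg}\\
\cH_m={}&\tfrac12\sqrt{-g}\,\Big[e^{2\psi}|\Pi|^2+e^{-2\psi}|H|^2+e^{-5\sigma}\big(p_D^2+|p_C|^2+|p_\chi|^2\big)\nonumber\\
&\hspace{5cm}+e^{5\sigma}\big(|d\chi|^2+|\Ft_3|^2\big)\Big],\label{Hm}
\end{align}
and $\Pi=p_B-\chi p_C-p_DC$. The Gauss laws are
\begin{equation}
dp_D=0,\qquad dp_C=p_DH,\qquad dp_B=0.
\label{gauss}
\end{equation}
Up to multiples of these, the momentum constraint is the generator of 4D diffeomorphisms. We write $\cH[N]=\int d^4x\,N\cH$, and similarly for other densities.

\section{ADM reduction with non-constant fields}

Each $\pa_\mu$ counts as order one. The supergravity fields and $\cF$ count as order zero. Local functionals are identified when their densities differ by a total derivative, so that equalities between them are statements about their first variations.

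\subsection{The gauge field and the constraints}

The first Gauss law makes $p_D$ a constant $\gamma$. We assume that it does not vanish and, reversing the sign of the R-R fields if necessary, take $\gamma>0$. The second Gauss law then gives, locally,
\begin{equation}
p_C=\gamma\cF,\qquad \cF=B+dA.
\label{pC}
\end{equation}
This suggests the ansatz
\begin{equation}
S=\gamma\int\Big(D+C\wedge\cF+\tfrac12\chi\,\cF\wedge\cF\Big)+\Gamma[g,\cF,\Omega,\sigma,\chi],
\label{ansatz}
\end{equation}
where $\Gamma$ is invariant under diffeomorphisms and independent of $C$ and $D$. Its momenta are $p_D=\gamma$, \eqref{pC} and
\begin{equation}
\Pi=\frac{\delta\Gamma}{\delta\cF},\qquad
p_\chi=(\pi_\chi+\gamma\Pf\cF)\,d^4x,\qquad \pi_\chi=\frac{\delta\Gamma}{\delta\chi}.
\label{redmom}
\end{equation}
The first two Gauss laws hold identically. The third is the field equation of $A$, since $\delta_AS=\int\delta A\wedge\cE$ with
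\begin{equation}
\cE=dp_B=\gamma(\Ft_3-\Fh_3),\qquad \Fh_3\equiv-d\chi\wedge\cF-\gamma^{-1}d\Pi .
\label{eom}
\end{equation}
$S$ is invariant when a diffeomorphism $\xi$ acts on all fields including $A$. Its variation under the action on the supergravity fields alone is therefore $-\int\pounds_\xi A\wedge\cE$, and the momentum constraint also follows from $\cE=0$.

After \eqref{redmom} is substituted, $C$ occurs in $\cH$ only through $|\Ft_3|^2$. Let us define
\begin{equation}
\hH=\cH\big|_{p_D=\gamma,\ p_C=\gamma\cF,\ H=d\cF,\ \Ft_3\to\Fh_3}.
\end{equation}
This is a function of $(g,\cF,\Omega,\sigma,\chi)$ and their conjugate momenta $(p^{\mu\nu},\Pi,p_\Omega,p_\sigma,\pi_\chi)$. Factorizing $|\Ft_3|^2-|\Fh_3|^2$, one gets the off-shell identity
\begin{equation}
\cH[N]+\int u\wedge\cE=\hH[N],\qquad u=\frac{N}{2\gamma}\,e^{5\sigma}*(\Ft_3+\Fh_3).
\label{offshell}
\end{equation}
Hence, {\em if $\Gamma$ solves the single equation $\hH=0$, then $S$ satisfies all the constraints precisely when $A$ is a stationary point of $S$.}

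Such an $S$ also generates bulk solutions. Let $q$ denote the supergravity fields, take $N=1$, and consider the first order flow
\begin{equation}
\pa_rq=\frac{\delta\cH[N]}{\delta p}\Big|_{p=\delta S/\delta q},\qquad \pa_rA=u,
\label{bulkflow}
\end{equation}
with $u$ regarded as a given function of $q$ and $A$. At leading order this is a system of ordinary differential equations at each $x$. At each higher order it is a linear inhomogeneous one, so it can be solved order by order.

By \eqref{offshell}, $S$ solves the HJ equation of the Hamiltonian $\cH[N]+\int u\wedge p_A$, where $p_A=\cE$. Differentiating that equation shows that $p=\delta S/\delta q$ and $p_A$ obey the corresponding Hamilton equations along \eqref{bulkflow}. The equation for $p_A$ is linear and homogeneous, and its operator raises the derivative order. Thus $\cE=0$ persists at every order if it holds initially. The remaining equations are then those of $\cH[N]$. Together with the constraints, they are the field equations of \eqref{I5} in radial gauge. Initial data with $\cE=0$ exist for arbitrary $g,\cF,\Omega,\sigma,\chi$: one may take $C=-\chi\cF-\Pi/\gamma$.

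It remains to solve $\hH=0$. For this we need the fact, proved in Appendix B, that $\hH$ obeys the Dirac algebra on the reduced phase space:
\begin{equation}
\{\hH[N],\hH[M]\}=-{\cal D}[\xi],\qquad \xi^\mu=g^{\mu\nu}(N\pa_\nu M-M\pa_\nu N).
\label{dirac}
\end{equation}
Here ${\cal D}[\xi]$ generates the diffeomorphisms of $(g,\cF,\Omega,\sigma,\chi)$.

\subsection{Converting to the ``open string'' frame}

For a subcritical field, $\det(1+g^{-1}\cF)>0$, let us introduce \cite{SW}
\begin{equation}
E=g+\cF,\qquad E^{-1}=G^{-1}+\theta,\qquad \sqrt{-G}\,e^{-2\Phi}=\sqrt{-g}\,e^{-2\phi},
\end{equation}
with $G$ symmetric and $\theta$ antisymmetric. One has $G^{-1}=E^{-1}gE^{-T}=E^{-T}gE^{-1}$ and $\theta=-E^{-1}\cF E^{-T}$. It follows that
\begin{gather}
g^{\mu\nu}=G^{\mu\nu}+t^{\mu\nu},\qquad t^{\mu\nu}\equiv\theta^{\mu\rho}\theta^{\nu\lambda}G_{\rho\lambda},\nonumber\\
\frac{\sqrt{-G}}{\sqrt{-g}}=\det(1+g^{-1}\cF)=\det(1+G\theta),\qquad
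\frac{\Pf\cF}{\sqrt{-g}}=-\sqrt{-G}\,\Pf\theta .
\label{alg}
\end{gather}
The vacuum and DBI densities of \cite{ST1}, and their ratio, are
\begin{gather}
X=\Omega e^{-\sigma},\qquad
Y=e^{-\phi}\sqrt{-\det E}=e^{-\Phi}\sqrt{-G}=\big(\Omega e^{-5\sigma}\sqrt{-G}\big)^{1/2},\nonumber\\
s=X/Y=e^{4\sigma-\Phi}.
\label{XY}
\end{gather}
We now show that {\em $\hH$ is polynomial in $\theta$} when $(G,\theta,\Omega,\sigma,\chi)$ are the coordinates. Let us split $\hH=\hH_0+\hH_2$ according to the number of explicit derivatives.

Define $p_\cF$ by $\Pi\wedge\delta\cF=p_\cF^{\mu\nu}\delta\cF_{\mu\nu}\,d^4x$. The momentum conjugate to $E$ is $p_E=p+p_\cF$, and the kinetic terms of $g$ and $\cF$ add up to $-\Omega^{-1}{\rm tr}(g\,p_E\,g\,p_E^T)$. If $\tilde p$ is conjugate to $E^{-1}$, then
\begin{equation}
p_E=-E^{-T}\tilde p\,E^{-T},\qquad
{\rm tr}(g\,p_E\,g\,p_E^T)={\rm tr}(G^{-1}\tilde p\,G^{-1}\tilde p^{\,T})=p_G^2+p_\theta^2 ,
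\label{pE}
\end{equation}
where the indices of the momenta $p_G$, $p_\theta$ are contracted with $G$. The terms in \eqref{Hm} proportional to $\gamma^2$ combine through $1+|\cF|^2+|\frac12\cF\wedge\cF|^2=\det(1+g^{-1}\cF)$. With \eqref{alg}, one finds
\begin{align}
\hH_0={}&\frac1\Omega\Big[\tfrac14(\Omega p_\Omega)^2-p_G^2-p_\theta^2-\tfrac1{20}p_\sigma^2-20kX^2+\tfrac12\gamma^2Y^2+\gamma Y^2\pi_\chi\Pf\theta\Big]\nonumber\\
&-\frac{e^{-5\sigma}\det(1+G\theta)}{2\sqrt{-G}}\,\pi_\chi^2 .
\label{H0}
\end{align}
The derivative part is
\begin{gather}
\hH_2=-\Omega\big(\cR-5|d\sigma|_g^2\big)+\tfrac12e^{5\sigma}\cQ,\label{H2}\\
\cR=R+4\nabla^2\psi-4|d\psi|_g^2-\tfrac12|d\cF|_g^2,\qquad
\cQ=\sqrt{-g}\,\big(|d\chi|_g^2+|\Fh_3|_g^2\big).\nonumber
\end{gather}

Consider $\cQ$ first. Write $-\gamma^{-1}d\Pi=\iota_jd^4x$, so that $j^\mu=-2\gamma^{-1}\pa_\nu p_\cF^{\mu\nu}$, and let $\tht_{\mu\nu}=\frac12\varepsilon_{\mu\nu\rho\lambda}\theta^{\rho\lambda}$. In Appendix A we check the algebraic identity
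\begin{equation}
\cQ=\sqrt{-G}\,|d\chi-\tht j|_G^2-\frac{G_{\mu\nu}j^\mu j^\nu}{\sqrt{-G}},\qquad (\tht j)_\mu=\tht_{\mu\nu}j^\nu.
\label{Q}
\end{equation}
By \eqref{pE}, this is polynomial in $\theta$.

For $\cR$ we use a result of \cite{AHLLP}; see also sec 1 of \cite{AB}. Let $\psi'$ be any scalar and define $\Psi$ by $\sqrt{-G}e^{-2\Psi}=\sqrt{-g}e^{-2\psi'}$. Up to a total derivative, the NS-NS lagrangian of $(g,\cF,\psi')$ is a sum of terms of degrees $0$, $2$ and $4$ in $\theta$. The quartic term is $-\frac12\sqrt{-G}e^{-2\Psi}$ times the squared norm of the trivector $3\theta^{\lambda[\mu}\pa_\lambda\theta^{\nu\rho]}$. In 4D this squared norm equals $(\det G)|w|_G^2$, where
\begin{equation}
w_\lambda=\theta^{\mu\nu}\pa_\nu\tht_{\lambda\mu}.
\end{equation}
The quadratic term can be read off by expanding to second order. One has $\delta g^{\mu\nu}=t^{\mu\nu}$ and $\cF=-\theta^\flat+O(\theta^3)$, where $\theta^\flat=G\theta G$. At fixed measure, the metric variation of the gravity-dilaton action is $R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Psi$. Therefore, exactly,
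\begin{align}
\int d^4x&\sqrt{-g}\,e^{-2\psi'}\Big[R+4|d\psi'|^2-\tfrac12|d\cF|^2\Big]_g
=\int d^4x\sqrt{-G}\,e^{-2\Psi}\Big[R+4|d\Psi|^2\nonumber\\
&+t^{\mu\nu}(R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Psi)-\tfrac12|d\theta^\flat|^2-\tfrac12(\det G)|w|^2\Big]_G ,
\label{NS}
\end{align}
where the subscript indicates the metric used. For $\psi'=\psi$, the derivative of the left-hand side with respect to $\Omega$ is $\cR$. Hence $\cR$ is polynomial in $\theta$, and so is $\hH$.

As a consequence, $\hH$ is defined for all $\theta$ and the identity \eqref{dirac} holds for all $\theta$. A path in field space may thus leave the subcritical region without harm.

\subsection{DBI form solutions for each sign of the curvature}

At leading order we take $\Gamma_0=\int d^4x\,W(X,Y)$, with $W$ homogeneous of degree one. Let $Q=XW_X$ and $P=YW_Y$. From \eqref{XY},
\begin{equation}
\Omega p_\Omega=Q+\tfrac12P,\quad p_\sigma=-Q-\tfrac52P,\quad p_G^{\mu\nu}=\tfrac14PG^{\mu\nu},\quad p_\theta=\pi_\chi=0,
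\label{p0}
\end{equation}
and $\hH_0=0$ becomes
\begin{equation}
\tfrac15X^2\big(W_X^2-100k\big)=\tfrac12Y^2\big(W_Y^2-\gamma^2\big).
\label{Weq}
\end{equation}
The solutions of \cite{ST1,SKOT} are, for our choice of signs,
\begin{equation}
W=10X-\gamma Y\quad(k=1),\qquad W=-\gamma Y\quad(k=0).
\label{Wlin}
\end{equation}
A linear $W$ requires $W_X^2=100k$. This is the condition that forced ${\cal M}_5=S^5$ in \cite{HNP}.

For $k=-1$ we use an auxiliary scalar $y$, in the spirit of the parametric solutions for exponential potentials in \cite{SB}:
\begin{equation}
W=10X\sinh\eta-\gamma Y\cosh y,\qquad \eta=\sqrt{2/5}\;y+\eta_0,
\label{Whyp}
\end{equation}
where $\eta_0$ is any real constant. The scalar is fixed by $\pa_yW=0$, that is,
\begin{equation}
s=\frac{\gamma\sinh y}{\sqrt{40}\,\cosh\eta}.
\label{yeq}
\end{equation}
For $y>0$ the logarithmic derivative of the right-hand side is $\coth y-\sqrt{2/5}\tanh\eta>0$, and the right-hand side runs from $0$ to $\infty$. Thus $y(s)$ is real analytic for all $s>0$. Stationarity gives $W_X=10\sinh\eta$ and $W_Y=-\gamma\cosh y$. Eq.~\eqref{Weq} then reads $20X^2\cosh^2\eta=\frac12\gamma^2Y^2\sinh^2y$, which follows from \eqref{yeq}. Hence {\em \eqref{Whyp} is a real solution on the whole field space of the hyperbolic reduction.} For small $s$ it begins with the DBI lagrangian:
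\begin{equation}
W=-\gamma Y+10\sinh\eta_0\,X+\frac{20\cosh^2\eta_0}{\gamma}\,\frac{X^2}{Y}+\cdots .
\end{equation}

The leading order flow is the vector field $v=\pa\hH_0/\pa p$, evaluated on \eqref{p0}:
\begin{gather}
\Omega\,v(\ln\Omega)=\tfrac12Q+\tfrac14P,\qquad \Omega\,v(\sigma)=\tfrac1{10}Q+\tfrac14P,\nonumber\\
\Omega\,v(G_{\mu\nu})=-\tfrac12PG_{\mu\nu},\qquad v(\theta^{\mu\nu})=0,\qquad \Omega\,v(\chi)=\gamma Y^2\Pf\theta .
\label{flow}
\end{gather}
These imply $v(\Phi)=0$, $\Omega\,v(\ln X)=\frac25Q$ and $\Omega\,v(\ln Y)=-P$. Since $X\pa_XP=Y\pa_YQ$, eq.~\eqref{Weq} also gives
\begin{equation}
\Omega\,v(P)=Y\pa_Y\big(\tfrac15Q^2-\tfrac12P^2\big)=-\gamma^2Y^2 .
\end{equation}
The combination
\begin{equation}
\cht=\chi+\gamma^{-1}P\Pf\theta
\label{chit}
\end{equation}
is therefore constant along the flow. The scalar $s$ evolves as
\begin{equation}
v(s)=e^{-\sigma}\Delta(s),\qquad \Delta=\tfrac25sW_X+W_Y=
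\begin{cases}
4s-\gamma,&k=1,\\
-\gamma,&k=0,\\
\gamma\big(\sqrt{2/5}\,\sinh y\tanh\eta-\cosh y\big),&k=-1.
\end{cases}
\end{equation}
For $k=0,-1$ the function $\Delta$ never vanishes. For $k=1$ it vanishes only at $s=\gamma/4$, the $AdS_5\times S^5$ throat. On an interval where $\Delta\neq0$, define $\alpha(s)$ by $\alpha'=-W_Y/(4s\Delta)$. Then $s$ and the flow invariants
\begin{equation}
z=\big(G_0\equiv e^{-2\alpha(s)}G,\ \theta,\ \Phi,\ \cht\big)
\end{equation}
are coordinates in which $v=e^{-\sigma}\Delta\,\pa/\pa s$. This change of coordinates and its inverse are polynomial in $\theta$.

\subsection{Solution to all orders}

Let us call a functional {\em admissible} if it is local, invariant under diffeomorphisms and polynomial in $\theta$. Fix one of the solutions $W$ above, an interval of $s$ on which $\Delta\ne0$, and a point $s_0$ in it. We prove the following.

\medskip
{\em For any admissible functionals $I_{2n}[z]$ with $2n$ derivatives, $n\geq1$, there is a unique series of admissible functionals $\Gamma=\Gamma_0+\Gamma_2+\Gamma_4+\cdots$ that solves $\hH=0$ to all orders and satisfies $\Gamma_{2n}|_{s=s_0}=I_{2n}$.}
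\medskip

Suppose that $\Gamma_<=\Gamma_0+\cdots+\Gamma_{2n-2}$ solves the equation below order $2n$. Let $\cJ$ be $\hH$ evaluated on the momenta of $\Gamma_<$. Only even orders occur, so $\cJ=\cJ_{2n}+\cJ_{2n+2}+\cdots$. At order $2n$ the new term $\Gamma_{2n}$ enters only through the linearization of $\hH_0$, which is $v$. The equation to be solved is thus
\begin{equation}
\frac{\delta\Gamma_{2n}}{\delta s(x)}\Big|_z=-K(x),\qquad K=\frac{e^\sigma}{\Delta}\,\cJ_{2n}.
\label{transport}
\end{equation}

To see that it is integrable, let $V_N$ be the vector field $\delta\hH[N]/\delta p$ on field space, evaluated on the momenta of $\Gamma_<$. The second variation of $\Gamma_<$ is symmetric and drops out of the antisymmetric combination
\begin{equation}
V_M\cJ[N]-V_N\cJ[M]=\{\hH[N],\hH[M]\}\big|_{\Gamma_<}=0 .
\end{equation}
The last equality follows from \eqref{dirac} and the invariance of $\Gamma_<$. Counting derivatives of $N$ and $M$ as well, the terms of order $2n$ give
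\begin{equation}
v_M\cJ_{2n}[N]=v_N\cJ_{2n}[M],\qquad v_N=\int d^4x\,Ne^{-\sigma}\Delta\,\frac{\delta}{\delta s}.
\end{equation}
Now substitute $\cJ_{2n}=e^{-\sigma}\Delta K$. The terms in which $e^{-\sigma}\Delta$ is varied are proportional to $NM$ and cancel. Since $N$ and $M$ are arbitrary, what remains is
\begin{equation}
\frac{\delta K(x)}{\delta s(x')}=\frac{\delta K(x')}{\delta s(x)}.
\label{helm}
\end{equation}
As in \cite{PSS}, we can then integrate along a straight line:
\begin{equation}
\Gamma_{2n}=I_{2n}[z]-\int_0^1d\lambda\int d^4x\,(s-s_0)\,K[s_\lambda,z],\qquad s_\lambda=s_0+\lambda(s-s_0).
\label{recursion}
\end{equation}
By \eqref{helm}, the derivative of this expression with respect to $s$ is $-\int_0^1d\lambda\,\pa_\lambda\big(\lambda K[s_\lambda,z]\big)=-K$, as required. Two solutions of \eqref{transport} differ by a functional of $z$, which is fixed at $s=s_0$. The functional \eqref{recursion} is local with $2n$ derivatives. It is invariant because $s$ is a scalar and $K$ a scalar density. It is polynomial in $\theta$ because $\hH$ and $\Gamma_<$ are. This completes the induction.

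The first source is explicit for every $k$. At leading order $p_\cF^{\mu\nu}=-\frac12P\theta^{\mu\nu}$. Using $\tht_{\lambda\mu}\theta^{\mu\nu}=-\delta_\lambda^\nu\Pf\theta$, one gets
\begin{equation}
j^\mu=\gamma^{-1}\pa_\nu(P\theta^{\mu\nu}),\qquad d\chi-\tht j=d\cht+\gamma^{-1}P\,w .
\label{j0}
\end{equation}
The source $\cJ_2$ is \eqref{H2} with \eqref{j0} inserted in \eqref{Q}.

\section{The two-derivative term on $S^5$}

In this section $k=1$ and $W=10X-\gamma Y$, so that $P=-\gamma Y$ and \eqref{chit} becomes the axion in \eqref{openintro}. The form $\Fh_3$ is evaluated on $\Gamma_0$.

\subsection{Closed form}

Let us define
\begin{align}
U&=\frac16\int d^4x\,\Big\{\sqrt{-g}\,e^{6\sigma-2\phi}\Big[R+4|d\phi-3d\sigma|^2-6|d\sigma|^2-\tfrac12|H|^2\Big]_g-\tfrac12e^{6\sigma}\cQ\Big\},\label{U}\\
\cL_o&=\sqrt{-\og}\,\Big[R-\tfrac12|d\Phi|^2-\tfrac12e^{2\Phi}|d\cht|^2\Big]_\og,\qquad \og_{\mu\nu}=e^{2\sigma-\Phi}G_{\mu\nu}.
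\end{align}
We will verify that the second order equation $v_N\Gamma_2=-\cJ_2[N]$ is solved by
\begin{equation}
\Gamma_2=U+\frac\gamma{12}\int d^4x\,\cL_o .
\label{Gamma2}
\end{equation}

By \eqref{flow}, the flow is the sum of two transformations, $v_N=\delta'+\delta''$:
\begin{align}
\delta'\sigma&=\beta, & \delta'G_{\mu\nu}&=0, & \beta&=Ne^{-\sigma},\nonumber\\
\delta''\sigma&=-\omega, & \delta''G_{\mu\nu}&=2\omega G_{\mu\nu}, & \omega&=\frac{\gamma\beta}{4s}.
\end{align}
Both leave $\theta$, $\Phi$ and $\cht$ fixed. The first also leaves $g,\cF,\phi,\chi$ and $\cQ$ fixed, so that
\begin{align}
\delta'U=\int d^4x\,\beta e^{6\sigma}\Big\{\sqrt{-g}\,e^{-2\phi}\Big[&R+4\nabla^2\phi-10\nabla^2\sigma-4|d\phi|^2+20\,d\phi\cdot d\sigma\nonumber\\
&-30|d\sigma|^2-\tfrac12|H|^2\Big]-\tfrac12\cQ\Big\}=-\cJ_2[N].
\label{dU}
\end{align}
For the second term in \eqref{Gamma2}, note that $\delta'\og=2\beta\og$ and $\delta''\og=0$. Hence $v_N\int\cL_o=2\int\beta\cL_o$, and it remains to show that
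\begin{equation}
\delta''U=-\frac\gamma6\int d^4x\,\beta\,\cL_o .
\label{toshow}
\end{equation}

To this end we convert $U$ to the open string frame. We use \eqref{Q}, \eqref{j0} and \eqref{NS}, the last with $\psi'=\phi-3\sigma$ and $\Psi=\Phi-3\sigma$. The terms quartic in $\theta$ are $+\frac12e^{6\sigma}\sqrt{-G}\,Y^2|w|^2$ from the NS-NS sector and its negative from the R-R sector, and they cancel.

In the terms without $\theta$, substitute $G=e^{2\zeta}\og$ with $\zeta=\frac12\Phi-\sigma$. The overall factor becomes $e^{2\zeta-2\Psi}=s$. After one partial integration, the gradients of $\Phi$ and $\sigma$ combine as
\begin{equation}
6\,d\zeta\cdot d\ln s-6|d\zeta|^2+4|d\Psi|^2-6|d\sigma|^2=-\tfrac12|d\Phi|^2 .
\end{equation}
The result is
\begin{equation}
6U=\int d^4x\,s\,\cL_o+\Theta,
\label{Uopen}
\end{equation}
where $\Theta$ contains the terms quadratic in $\theta$:
\begin{align}
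\Theta=\int d^4x\sqrt{-G}\,\Big\{e^{-2\Psi}\Big[&t^{\mu\nu}\big(R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Psi-6\pa_\mu\sigma\pa_\nu\sigma\big)-\tfrac12|d\theta^\flat|^2\nonumber\\
&+\tfrac12\big|\nabla_\nu\theta^{\mu\nu}-\theta^{\mu\nu}\pa_\nu\Phi\big|^2\Big]+e^{6\sigma}Y\,w\cdot d\cht\Big\}_G .
\end{align}

We claim that $\delta''\Theta=0$. The last term is invariant, because $w_\mu$ does not contain the metric and the weights of $\sqrt{-G}$, $e^{6\sigma}$, $Y$, $G^{-1}$ are $4,-6,4,-2$. The factor $\sqrt{-G}e^{-2\Psi}$ has weight $-2$ and each term in the square bracket has weight $2$. So only derivatives of $\omega$ can survive.

Let $t=G_{\mu\nu}t^{\mu\nu}$ and $T^{\mu\nu}=t^{\mu\nu}-\frac14tG^{\mu\nu}$. One has $\delta''\Psi=3\omega$, $\delta''\theta^\flat=4\omega\theta^\flat$ and
\begin{align}
\delta''R_{\mu\nu}&=-2\nabla_\mu\nabla_\nu\omega-G_{\mu\nu}\nabla^2\omega,\nonumber\\
\delta''(\nabla_\mu\nabla_\nu\Psi)&=3\nabla_\mu\nabla_\nu\omega-2\pa_{(\mu}\omega\,\pa_{\nu)}\Psi+G_{\mu\nu}\,d\omega\cdot d\Psi .
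\end{align}
The three terms in the square bracket contribute, respectively,
\begin{gather}
4T^{\mu\nu}\big(\nabla_\mu\nabla_\nu\omega-2\pa_\mu\Psi\pa_\nu\omega\big)+4t^{\mu\nu}\pa_\mu\Phi\,\pa_\nu\omega,\nonumber\\
\big(4\theta^{\mu\nu}\nabla_\mu\theta_{\rho\nu}-\pa_\rho t\big)\pa^\rho\omega,\\
4\theta_{\rho\nu}\nabla_\mu\theta^{\mu\nu}\,\pa^\rho\omega-4t^{\mu\nu}\pa_\mu\Phi\,\pa_\nu\omega .\nonumber
\end{gather}
Their sum, multiplied by $e^{-2\Psi}$, is the total derivative $4\nabla_\mu(e^{-2\Psi}T^{\mu\nu}\pa_\nu\omega)$. This proves the claim.

Finally, $\delta''\cL_o=0$ and $\delta''s=-4\omega s=-\gamma\beta$. Thus \eqref{Uopen} gives \eqref{toshow}, and \eqref{Gamma2} is a solution. It is admissible, being quadratic in $\theta$. By sec 3.4 it extends to all orders on either side of $s=\gamma/4$.

\subsection{Regularity in the throat}

Let us call a local invariant functional {\em regular} if the coefficients of its covariant density are smooth functions of the subcritical fields, including at $s=\gamma/4$. The solution \eqref{Gamma2} is regular. We now show that {\em it is the only regular solution at second order.}

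The difference $I$ of two regular solutions is independent of $s$ at fixed $z$. For $k=1$, integrating the equation for $\alpha$ gives
\begin{equation}
G=\lambda^2G_0,\qquad \lambda^4=\Big|1-\frac\gamma{4s}\Big| .
\end{equation}
Moving $s$ towards $\gamma/4$ scales down $G\theta$, so the field stays subcritical. We may therefore evaluate $I$ at a constant $s$ arbitrarily close to $\gamma/4$. For a two-derivative functional, covariance under a rescaling of the coordinates implies
\begin{equation}
I[\lambda^2G_0,\theta,s,\Phi,\cht]=\lambda^2\,I[G_0,\lambda^2\theta,s,\Phi,\cht].
\end{equation}
By regularity, any compactly supported variation of the right-hand side with respect to $z$ tends to zero as $\lambda\to0$. This variation is independent of $\lambda$, so it vanishes. All Euler-Lagrange derivatives of $I$ thus vanish for $s\ne\gamma/4$, and by continuity everywhere.

\subsection{Implications}

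\subsubsection{on the worldvolume theory}

The functional $U$ depends on $A$ only through $\Fh_3$. By \eqref{eom}, replacing $\Fh_3$ with $\Ft_3$ changes $U$ by a multiple of the leading order field equation of $A$. Up to four-derivative terms, this is a redefinition of $A$. After it, the action takes the form \eqref{main} with
\begin{equation}
S_{\rm vac}=10\int d^4x\,X+U\big|_{\Fh_3\to\Ft_3}.
\end{equation}
All two-derivative couplings of the gauge field to itself, to curvature and to the other supergravity fields are then contained in $\cL_o$. The metric $\og$ is $e^{2\sigma-\phi}$ times the Boillat metric of Born-Infeld theory \cite{GH}.

Under a constant shift of $\sigma$, the two terms in \eqref{Gamma2} scale as $e^{6\sigma}$ and $e^{2\sigma}$. There is no radius-independent term. This is in line with the absence of a correction at infinity in \cite{GHMO}, although our functional refers to a surface at finite radius and we have not performed the asymptotic matching.

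Whether the emergent field is abelian was asked in \cite{HNP}. Eq.~\eqref{pC} uses only the Gauss laws. It shows that on every solution of the truncation with $\gamma\neq0$, the field strength in question is the single closed two-form $p_C/\gamma-B$. It therefore stays abelian at all orders.

\subsubsection{on induced gravity}

Let us set $\cF=0$ and go to the Einstein frame, $g_E=e^{-\phi/2}g$ and $a=e^{\sigma-\phi/4}$. Then
\begin{equation}
\Gamma_2=\int d^4x\sqrt{-g_E}\,\Big[\Big(\frac{a^6}6+\frac{\gamma a^2}{12}\Big)\Big(R-\tfrac12|d\phi|^2-\tfrac12e^{2\phi}|d\chi|^2\Big)+\Big(5a^4+\frac\gamma2\Big)|da|^2\Big].
\end{equation}
The coefficient of the induced Einstein term is finite and positive at every radius, and two limits provide checks. In the throat, $a=L$ with $\gamma=4L^4$, the gravitational part of $\Gamma_0+\Gamma_2$ is $L^5\int\sqrt{-g_E}\,(6/L+LR/2)$. This is minus the standard $AdS_5$ counterterm \cite{BK}. For $\gamma\to0$, the $R$ and $(\pa\rho)^2$ terms agree with the first order solution of \cite{HNP}.\footnote{In the variables of \cite{HNP}, the metric-dilaton-$\rho$ part of $U$ has the density $\frac16\sqrt{-g}\,e^{(3\rho-\phi)/2}\big[R+\frac{15}8(\pa\rho)^2-\frac94\pa\phi\cdot\pa\rho-\frac18(\pa\phi)^2\big]$. The dilaton and axion terms printed there differ from ours, which can be checked directly against \eqref{dU}.}

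\section{Conclusion}

We have carried out the ADM reduction of \eqref{I5} without the constant field approximation. Because the field equation of $A$ can be solved for the R-R three-form, the constraints reduce to one HJ equation, which is polynomial in $\theta$. We solved this equation to all orders in derivatives for $k=1,0,-1$. The gauge field obeys the Euler-Lagrange equation of the resulting action, and each of its solutions generates a formal solution of IIB supergravity. On $S^5$ the regular two-derivative term is unique and is given by \eqref{Gamma2}.

Several questions remain. The scaling argument of sec 4.2 no longer forces uniqueness at four derivatives. At that order one expects a logarithm from the conformal anomaly, as well as non-local terms from the degrees of freedom in the throat, and these are not determined by a local expansion. For $k=-1$ we have no criterion that selects $\eta_0$ and the functionals $I_{2n}$. The inhomogeneous hyperboloids $\cH^{p,q}$ that motivated \cite{HNP} require a warped ansatz and are not covered by \eqref{I5}. Finally, it would be interesting to know whether the other D$p$-brane solutions of \cite{ST2} have corrections as simple as \eqref{main}.

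\appendix
\section{Conventions and the R-R identity}

The signature is mostly positive. For a $p$-form, $|\alpha|^2=\frac1{p!}\alpha_{\mu_1\ldots\mu_p}\alpha^{\mu_1\ldots\mu_p}$ and $\alpha\wedge*\alpha=|\alpha|^2\sqrt{-g}\,d^4x$. The permutation symbols are $\varepsilon^{0123}=\varepsilon_{0123}=1$. The Pfaffian is that of the component matrix, so that $\frac12\cF\wedge\cF=\Pf\cF\,d^4x$.

To prove \eqref{Q}, let $c_\mu=\pa_\mu\chi$. Then $\Fh_3=\iota_fd^4x$ with $f^\mu=j^\mu-\frac12\varepsilon^{\mu\nu\rho\lambda}c_\nu\cF_{\rho\lambda}$, and $|\Fh_3|^2=g_{\mu\nu}f^\mu f^\nu/\det g$. By covariance and continuity it suffices to take $g={\rm diag}(-1,1,1,1)$ with only $\cF_{01}=b_1$ and $\cF_{23}=b_2$ non-zero. With $d_1=1-b_1^2$ and $d_2=1+b_2^2$,
\begin{equation}
G={\rm diag}(-d_1,d_1,d_2,d_2),\qquad \theta^{01}=b_1/d_1,\qquad\theta^{23}=-b_2/d_2 .
\end{equation}
Both sides of \eqref{Q} split into four pairs of components. For $(c,j)=(c_3,j^2)$ and $(c_1,j^0)$ the identity reads, respectively,
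\begin{align}
c^2-(j-b_1c)^2&=d_1\big(c+b_1j/d_1\big)^2-j^2/d_1,\nonumber\\
c^2+(j-b_2c)^2&=d_2\big(c-b_2j/d_2\big)^2+j^2/d_2 .
\end{align}
Both hold on expanding the squares. The pairs $(c_2,j^3)$ and $(c_0,j^1)$ give the same equations with $b_i\to-b_i$, up to an overall sign.

\section{Algebra of the reduced constraint}

The part $\cH_g$ is the Hamiltonian of Einstein gravity with two scalars, written in a rescaled frame. It obeys \eqref{dirac} with the diffeomorphism generator of $(g,\Omega,\sigma)$ \cite{Teitelboim}, the sign being the one for a spacelike normal. The remainder $\hH_m$ contains neither derivatives nor momenta of these fields, and $\cH_g$ contains no derivatives of momenta. The cross brackets are therefore proportional to $NM$ and cancel. Only the bracket of $\hH_m$ with itself has to be computed.

Let us define
\begin{equation}
{\sf h}=e^{-2\psi}*d\cF,\qquad {\sf f}=e^{5\sigma}*\Fh_3,\qquad {\sf c}=e^{5\sigma}*d\chi,\qquad {\sf m}=e^{-5\sigma}*p_\chi ,
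\end{equation}
with $p_\chi$ as in \eqref{redmom}. Varying \eqref{Hm} and using \eqref{eom}, one finds
\begin{align}
\frac{\delta\hH_m[N]}{\delta\cF}&=-d(N{\sf h})+N\big(\gamma^2e^{-5\sigma}*\cF+\gamma{\sf m}\cF-d\chi\wedge{\sf f}\big),\nonumber\\
\frac{\delta\hH_m[N]}{\delta\Pi}&=Ne^{2\psi}*\Pi+\gamma^{-1}d(N{\sf f}),\\
\frac{\delta\hH_m[N]}{\delta\chi}&=-d\big(N({\sf c}-\cF\wedge{\sf f})\big),\qquad
\frac{\delta\hH_m[N]}{\delta\pi_\chi}=N{\sf m}.\nonumber
\end{align}
In the bracket, the term $d(N{\sf h})\wedge d(M{\sf f})$ is exact and ${\sf f}\wedge{\sf f}=0$. The two terms containing ${\sf m}\,\cF\wedge{\sf f}$ cancel. This leaves
\begin{align}
\{\hH_m[N],\hH_m[M]\}&=\int(NdM-MdN)\wedge\big({*d\cF}\wedge{*\Pi}+\gamma\,{*\Fh_3}\wedge{*\cF}+({*d\chi})({*p_\chi})\big)\nonumber\\
&=-\int\big(\Pi\wedge\iota_\xi d\cF+\gamma\,\cF\wedge\iota_\xi\Fh_3+p_\chi\,\iota_\xi d\chi\big).
\end{align}
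Since five-forms vanish on the hypersurface,
\begin{equation}
\gamma\,\cF\wedge\iota_\xi\Fh_3=-\gamma\,\iota_\xi\cF\wedge\Fh_3
=\iota_\xi\cF\wedge d\Pi-\tfrac12\gamma\,\cF\wedge\cF\;\iota_\xi d\chi .
\end{equation}
After a partial integration the bracket becomes
\begin{equation}
\{\hH_m[N],\hH_m[M]\}=-\int\Pi\wedge\pounds_\xi\cF-\int d^4x\,\pi_\chi\,\pounds_\xi\chi ,
\end{equation}
which is the remaining part of \eqref{dirac}.

\end{document}
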